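\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\E}{\mathbf E}
\newcommand{\PP}{\mathbf P}
\begin{document}
\title{Short proofs of Kersting's theorems on \\ branching processes in a varying environment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For branching processes in a varying environment Kersting established an extinction criterion, a dichotomy for the martingale limit, bounds on the surviving population, and the limit theorems of Kolmogorov and Yaglom. We give short, self-contained proofs of these four results under his original second moment assumptions. His likelihood ratio comparisons are replaced by one application of Jensen's inequality, and his analysis of the derivative of the shape function by a one-line identity.
\end{abstract}

\section{Introduction and main results}

A branching process in a varying environment (BPVE) is a Galton-Watson process in which every generation has its own offspring law. Kersting \cite{Ke} showed that the classical theory carries over to such processes under uniform second moment conditions, with no restriction on the means. His theory consists of four theorems and culminates in a Yaglom type limit law. The purpose of this note is a simpler proof of that law and of the three theorems leading to it. All four statements are Kersting's, and we keep his numbering.

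Let $f_1,f_2,\ldots$ be the generating functions of $\mathbb N_0$-valued random variables $Y_1,Y_2,\ldots$ with means $m_n>0$ and finite second moments. The population starts from $Z_0=1$ individual. The members of generation $n-1$ have independent numbers of children, each distributed as $Y_n$, and $Z_n$ is the total number of these children. We write $q$ for the probability that $Z_n=0$ for some $n$.

Two assumptions are used. The first asks for a constant $1\le c<\infty$ with
\begin{align}\label{A}
\E[Y_n^2;Y_n\ge2]\le c\,\E[Y_n;Y_n\ge2]\,\E[Y_n\mid Y_n\ge1]\ ,\quad n\ge1\ . \tag{A}
\end{align}
The second asks, for each $\varepsilon>0$, for a constant $1\le c_\varepsilon<\infty$ with
\begin{align}\label{B}
\E[Y_n^2;Y_n>c_\varepsilon(1+m_n)]\le\varepsilon\,\E[Y_n^2;Y_n\ge2]\ ,\quad n\ge1\ . \tag{B}
\end{align}
As in \cite{Ke,Ke2}, finiteness of the second moments is understood to be part of either assumption. If $\varepsilon\le1/2$, then under \eqref{B} the values up to $c_\varepsilon(1+m_n)$ carry at least half of $\E[Y_n^2;Y_n\ge2]$, so that
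\begin{align}\label{BA}
f_n''(1)\le\E[Y_n^2;Y_n\ge2]\le2c_\varepsilon(1+m_n)\,\E[Y_n;Y_n\ge2]\le 2c_\varepsilon(1+m_n)m_n\ .
\end{align}
Because $\E[Y_n\mid Y_n\ge1]\ge\max(1,m_n)$, the middle inequality shows that \eqref{B} implies \eqref{A} with $c=4c_{1/2}$.

The results are expressed through
\[
\mu_n:=m_1\cdots m_n=\E[Z_n]\ ,\quad \nu_n:=\frac{f_n''(1)}{m_n^2}\ ,\quad \rho_n:=\frac{\mathbf{Var}[Y_n]}{m_n^2}=\nu_n+\frac1{m_n}-1
\]
and
\[
S_n:=\sum_{k=1}^n\frac{\nu_k}{\mu_{k-1}}\ ,\quad a_n:=1+\mu_nS_n\ ,\quad \gamma:=\frac1{4c}\ ,
\]
where $\mu_0=1$, $S_0=0$ and $S_\infty:=\lim_n S_n$. The first theorem decides between extinction and survival.

\paragraph{Theorem 1.} {\em Under \eqref{A} the following are equivalent:
\begin{enumerate}
\item[\em (i)] $q=1$,
\item[\em (ii)] $\E[Z_n]^2=o(\E[Z_n^2])$,
\item[\em (iii)] $\sum_{k\ge1}\rho_k/\mu_{k-1}=\infty$,
\item[\em (iv)] $S_\infty=\infty$ or $\mu_n\to0$.
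\end{enumerate}
So are the following:
\begin{enumerate}
\item[\em (v)] $q<1$,
\item[\em (vi)] $\E[Z_n^2]=O(\E[Z_n]^2)$,
\item[\em (vii)] $\sum_{k\ge1}\rho_k/\mu_{k-1}<\infty$,
\item[\em (viii)] $S_\infty<\infty$, and $\mu_n$ has a limit in $(0,\infty]$.
\end{enumerate}}

\noindent
The second concerns the a.s. limit $W$ of the non-negative martingale $W_n:=Z_n/\mu_n$.

\paragraph{Theorem 2.} {\em Suppose \eqref{A}. For $q=1$ the limit $W$ vanishes a.s. For $q<1$ it satisfies $\E[W]=1$, $\E[W^2]<\infty$ and $\PP(W=0)=q$.}

\bigskip\noindent
The third identifies $a_n$ as the order of magnitude of a surviving population.

\paragraph{Theorem 3.} {\em Suppose \eqref{A}. For all $n\ge0$ and $u>0$
\begin{align}\label{mean}
\gamma a_n\le\E[Z_n\mid Z_n>0]\le a_n\ ,
\end{align}
\begin{align}\label{tight}
\PP\Big(\frac{Z_n}{a_n}>u\ \Big|\ Z_n>0\Big)\le\frac1u\ ,\qquad
\PP\Big(\frac{Z_n}{a_n}>\frac\gamma2\ \Big|\ Z_n>0\Big)\ge\frac\gamma4\ .
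\end{align}
In particular the conditional laws of $Z_n/a_n$ are tight. Both bounds in \eqref{tight} also hold with $\E[Z_n\mid Z_n>0]$ in place of $a_n$.}

\bigskip\noindent
The fourth and deepest extends the theorems of Kolmogorov and Yaglom.

\paragraph{Theorem 4.} {\em Suppose \eqref{B} and $q=1$. The following are equivalent:
\begin{enumerate}
\item[\em (i)] for some numbers $b_n>0$ the law of $Z_n/b_n$ given $Z_n>0$ tends weakly to the exponential law with mean $1$,
\item[\em (ii)] $\E[Z_n\mid Z_n>0]\to\infty$,
\item[\em (iii)] $1/\mu_n=o(S_n)$.
\end{enumerate}
If they hold, then $b_n=\E[Z_n\mid Z_n>0]$ is an admissible choice in {\em (i)}, and as $n\to\infty$
\[
\PP(Z_n>0)\sim\frac2{S_n}\ ,\qquad \E[Z_n\mid Z_n>0]\sim\frac{\mu_nS_n}2\ .
\]}

We share with \cite{Ke} the classical starting point. One writes
\begin{align}\label{shape}
\frac1{1-f_n(s)}=\frac1{m_n(1-s)}+\varphi_n(s)\ ,\quad 0\le s<1\ ,
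\end{align}
and lets this relation telescope over the generations. The difficulty is to show, uniformly in $n$, that the {\em shape function} $\varphi_n$ is everywhere of order $\nu_n$, and that it is close to $\nu_n/2$ near $s=1$.

In \cite{Ke} the first fact comes from a power series representation and two monotone likelihood ratio comparisons. Here the decisive lower bound follows from Jensen's inequality, applied conditionally on there being at least one child. The second fact is obtained in \cite{Ke} by splitting $\varphi_n'$ into two parts, which are estimated through auxiliary series, a polynomial identity and a third likelihood ratio comparison, and then integrated. Here all of this is replaced by the identity \eqref{taylor} below, which expresses $\varphi_n$ in terms of itself and so turns a crude bound into a sharp one. The later steps become shorter as well. Theorems 2 and 3 follow from the survival estimate behind Theorem 1, without further use of generating functions and without case distinctions. Theorem 4 is read off from a single non-asymptotic inequality (Lemma 4). Only textbook probability is assumed.

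We turn to earlier work and to what we take from it. Under stronger hypotheses, extinction criteria were given by Agresti \cite{Agr} and Lyons \cite{Ly}, and exponential limits by Jagers \cite{Ja} and by Bhattacharya and Perlman \cite{BP}. Among the later approaches are the two-spine proof of Cardona-Tob\'on and Palau \cite{CP} and the rates of convergence in \cite{CJP}, both under third moment conditions. Boenkost, Foutel-Rodier and Schertzer \cite{BFS} give a spine proof of Kolmogorov's estimate for nearly critical environments, which starts from an a priori bound obtained with shape functions. Iyer \cite{Iy} characterizes $\mathcal L^1$-convergence of $W_n$ without second moments.

Expanding $1/(1-f)$ is the standard method in a constant environment, see \cite{KNS}. For the telescoped formula \eqref{tele} see \cite{Ji,GK}, and for the variance formula in \eqref{second} see Fearn \cite{Fe}. The inequalities \eqref{rough} are Lemma 1 of \cite{Ke}. The upper one goes back to \cite{Agr,GK}, and its link with the second moment method is noted in \cite{Ke}. Our truncation of $f_n''$ in Lemma 2 and the argument showing $M_n=o(S_n)$ in the proof of Theorem 4 occur in essence in \cite[Lemmas 3 and 1]{Ke2}, a paper which takes Theorem 4 as given. Xia and Zhang \cite{XZ} also estimate $\varphi_n(s)-\nu_n/2$ without differentiating. They assume that $\mu_n$, $1/\mu_n$ and $\E[Y_n^2]$ are bounded, and they quote \eqref{rough} from \cite{Ke}. Treating the last generations separately, as we do in Lemma 4, is the idea of \cite[Lemma 8]{Ke}. Finally, the martingale in the proof of Theorem 2 is that of D'Souza and Biggins \cite{DB}, and it is combined with a bound of the form \eqref{compare} already in \cite{Ke}. Our contribution lies in the proof of Lemma 1 and in the shorter deductions from it.

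Section 2 contains two illustrations, which the proofs do not use. The shape function is estimated in Section 3, and the theorems are derived in Section 4.

\section{Examples}

Two-point laws are the extremal objects in our argument.

\paragraph{Example 1.} Let $Y_n$ equal an integer $h\ge2$ with probability $p$, and $0$ otherwise. Then
\[
\varphi_n(s)=\frac1p\Big(\frac1{1-s^h}-\frac1{h(1-s)}\Big)\ ,\quad \varphi_n(0)=\frac{h-1}{ph}=\nu_n\ ,\quad \lim_{s\uparrow1}\varphi_n(s)=\frac{\nu_n}2\ .
\]
So neither bound in \eqref{rough} below can be improved, as observed in \cite{Ke} for $p=1$. We shall prove the lower bound by comparing an arbitrary law with this formula, allowing $h$ to be any real number $\ge1$. \qed

\paragraph{Example 2.} Take $h=2^n$ and $p=2^{-n}$ in generation $n$. Then \eqref{A} holds with $c=1$, and $\mu_n=1$, $S_n\to\infty$, $a_n\le2^{n+1}$. Hence $q=1$, and (ii) and (iii) of Theorem 4 hold. Given $Z_n>0$, however, $Z_n/2^n$ is a positive integer whose mean is at most $2$, by \eqref{mean}. Its law therefore has an atom of mass at least $1/4$ at $1$ or $2$, which rules out (i). Thus \eqref{A} alone does not suffice for Theorem 4. \qed

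\section{Bounds for the shape function}

In this section the generation is fixed, and we drop the index $n$ from $Y_n,f_n,m_n,\nu_n,\varphi_n$. The first lemma needs neither \eqref{A} nor \eqref{B}.

\paragraph{Lemma 1.} {\em For $0\le s<1$}
\begin{align}
\frac{\varphi(0)}2&\le\varphi(s)\le\nu\ , \label{rough}\\
\frac{f''(s)}{2m^2}&\le\varphi(s)\le\frac\nu2\big(1+m\nu(1-s)\big)\ . \label{fine}
\end{align}

\noindent
Assumption \eqref{A} makes the two sides of \eqref{rough} comparable, and \eqref{B} makes the two sides of \eqref{fine} nearly equal for $s$ close to $1$.

\paragraph{Lemma 2.} {\em Let $0\le s<1$.
\begin{enumerate}
\item[\em (i)] Under \eqref{A} we have $\gamma\nu\le\varphi(s)\le\nu$.
\item[\em (ii)] Under \eqref{B}, if $0<\varepsilon\le1/2$ and $c_\varepsilon(1+m)(1-s)\le\varepsilon$, then $|\varphi(s)-\nu/2|\le2\varepsilon\nu$.
\end{enumerate}}

\begin{proof}[Proof of Lemma 1]
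Put $p:=\PP(Y\ge1)$ and $h:=\E[Y\mid Y\ge1]=m/p\ge1$. Then $\varphi(0)=1/p-1/m\ge0$, so for the lower bound in \eqref{rough} we may assume $s=e^{-2t}$ with $t>0$. By Jensen's inequality
\[
1-f(s)=p\,\E[1-s^Y\mid Y\ge1]\le p\,(1-s^h)\ .
\]
We have $2/(1-e^{-2x})=1+1/\tanh x$ for $x>0$, and $\tanh(ht)\le h\tanh t$ by concavity. Therefore
\[
\frac1{1-f(s)}\ge\frac1{2p}+\frac1{2p\tanh(ht)}\ge\frac1{2p}+\frac1{2m\tanh t}=\frac1{2p}-\frac1{2m}+\frac1{m(1-s)}\ ,
\]
which says that $\varphi(s)\ge\varphi(0)/2$.

For the upper bound keep each of $Y$ children independently with probability $1-s$. The number $N$ of children kept satisfies $\PP(N>0)=1-f(s)$, $\E[N]=m(1-s)$ and $\E[N(N-1)]=f''(1)(1-s)^2$. The Cauchy-Schwarz inequality gives
\[
\frac1{1-f(s)}\le\frac{\E[N^2]}{\E[N]^2}=\frac1{m(1-s)}+\nu\ .
\]

Finally, by Taylor's formula $m(1-s)-(1-f(s))=f''(\xi)(1-s)^2/2$ for some $\xi\in[s,1]$. Divide by $m(1-s)(1-f(s))$ and use \eqref{shape} on both sides. This yields
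\begin{align}\label{taylor}
\varphi(s)=\frac{f''(\xi)}{2m^2}\cdot\frac{m(1-s)}{1-f(s)}=\frac{f''(\xi)}{2m^2}\,\big(1+m(1-s)\varphi(s)\big)\ .
\end{align}
Inserting $f''(s)\le f''(\xi)\le f''(1)$ and $0\le\varphi(s)\le\nu$ on the right we get \eqref{fine}.
\end{proof}

\begin{proof}[Proof of Lemma 2]
(i) Since $\E[Y;Y\ge2]\le2\,\E[Y-1;Y\ge1]=2(m-p)$, assumption \eqref{A} gives $f''(1)\le2c(m-p)m/p$. This means $\nu\le2c\,\varphi(0)$, and \eqref{rough} applies.

(ii) Put $K:=c_\varepsilon(1+m)$, so that $K(1-s)\le\varepsilon$. By \eqref{BA} we have $m\nu\le2K$, hence $m\nu(1-s)\le2\varepsilon$. For integers $2\le y\le K$ Bernoulli's inequality gives $s^{y-2}\ge1-\varepsilon$, while \eqref{B} gives $\E[Y(Y-1);Y>K]\le\varepsilon\,\E[Y^2;Y\ge2]\le2\varepsilon f''(1)$. Hence
\[
f''(s)\ge(1-\varepsilon)\,\E[Y(Y-1);Y\le K]\ge(1-3\varepsilon)f''(1)\ .
\]
Now \eqref{fine} places $\varphi(s)$ between $(1-3\varepsilon)\nu/2$ and $(1+2\varepsilon)\nu/2$.
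\end{proof}

\section{Proof of the theorems}

We need two identities. The increments of the martingale $(W_n)$ are orthogonal, and
\[
\E[(W_k-W_{k-1})^2]=\frac{\mu_{k-1}\mathbf{Var}[Y_k]}{\mu_k^2}=\frac{\rho_k}{\mu_{k-1}}=\frac{\nu_k}{\mu_{k-1}}+\frac1{\mu_k}-\frac1{\mu_{k-1}}\ .
\]
Summation gives
\begin{align}\label{second}
\frac{\E[Z_n^2]}{\E[Z_n]^2}=\E[W_n^2]=1+\sum_{k=1}^n\frac{\rho_k}{\mu_{k-1}}=S_n+\frac1{\mu_n}=\frac{a_n}{\mu_n}\ .
\end{align}
Next, given $n$ and $0\le s<1$, define $s_n:=s$ and $s_{l-1}:=f_l(s_l)$ for $l=n,\ldots,1$. These numbers lie in $[0,1)$, and $s_0=\E[s^{Z_n}]$. Take \eqref{shape} for $f_l$ at the point $s_l$, divide by $\mu_{l-1}$ and sum over $l$. The result is
\begin{align}\label{tele}
\frac1{\mu_k(1-s_k)}=\frac1{\mu_n(1-s)}+\sum_{l=k+1}^n\frac{\varphi_l(s_l)}{\mu_{l-1}}\ ,\quad 0\le k\le n\ .
\end{align}
The first three theorems rest on the following consequence.

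\paragraph{Lemma 3.} {\em Under \eqref{A}, for all $n\ge0$,}
\[
\gamma\,\E[W_n^2]\le\frac1{\PP(Z_n>0)}\le\E[W_n^2]\ .
\]

\begin{proof}
For $k=0$ and $s=0$ the left side of \eqref{tele} is $1/\PP(Z_n>0)$. By Lemma 2 (i) the right side lies between $1/\mu_n+\gamma S_n$ and $1/\mu_n+S_n$. Now use \eqref{second} and $\gamma\le1$.
\end{proof}

\begin{proof}[Proof of Theorem 1]
By \eqref{second}, $\E[W_n^2]$ increases to a limit $T\le\infty$. We claim that each of (i)--(iv) says $T=\infty$ and each of (v)--(viii) says $T<\infty$. For (i) and (v) this is Lemma 3, and for (ii), (iii), (vi), (vii) it is \eqref{second}. As to (iv) and (viii), if $S_\infty=\infty$ then $T=\infty$. If $S_\infty<\infty$ then $1/\mu_n\to T-S_\infty$, so $\mu_n$ has a limit in $[0,\infty]$, and this limit is $0$ exactly when $T=\infty$.
\end{proof}

\begin{proof}[Proof of Theorem 2]
Let $H$ be the event of survival. Outside $H$ we have $W=0$, which settles the case $q=1$. If $q<1$, then $(W_n)$ is bounded in $\mathcal L^2$ by Theorem 1, so $\E[W]=1$ and $\E[W^2]=\lim_n\E[W_n^2]<\infty$. The Cauchy-Schwarz inequality gives $\PP(W>0)\ge1/\E[W^2]$, and so by Lemma 3
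\begin{align}\label{compare}
\PP(W>0)\ge\gamma\,\PP(H)\ .
\end{align}
For $q=1$ this holds trivially.

The environment $(f_{k+1},f_{k+2},\ldots)$ satisfies \eqref{A} with the same $c$. Let $w_k$ and $p_k$ denote the values of $\PP(W>0)$ and $\PP(H)$ in that environment, so that $w_k\ge\gamma p_k$. Note that $\mu_kW$ is the sum of the martingale limits of the $Z_k$ independent families founded in generation $k$. For each $z\in\mathbb N_0$ the function $x\mapsto1-(1-x)^z$ is non-decreasing and concave on $[0,1]$ and vanishes at $0$. Hence
\[
\PP(W>0\mid Z_0,\ldots,Z_k)=1-(1-w_k)^{Z_k}\ge\gamma\big(1-(1-p_k)^{Z_k}\big)=\gamma\,\PP(H\mid Z_0,\ldots,Z_k)\ .
\]
As $k\to\infty$, L\'evy's zero-one law turns this into $1_{\{W>0\}}\ge\gamma1_H$ a.s. Thus $W>0$ a.s. on $H$, and $\PP(W=0)=q$.
\end{proof}

\begin{proof}[Proof of Theorem 3]
Let $b_n:=\E[Z_n\mid Z_n>0]=\mu_n/\PP(Z_n>0)$. Multiplying Lemma 3 by $\mu_n$ gives $\gamma a_n\le b_n\le a_n$, which is \eqref{mean}. By \eqref{second} we have $\E[Z_n^2\mid Z_n>0]=a_nb_n$. The inequalities of Markov and Paley-Zygmund therefore yield
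\[
\PP(Z_n>ub_n\mid Z_n>0)\le\frac1u\ ,\qquad \PP\Big(Z_n>\frac{b_n}2\ \Big|\ Z_n>0\Big)\ge\frac{b_n^2}{4a_nb_n}\ge\frac\gamma4\ .
\]
Together with \eqref{mean} this gives \eqref{tight} for both normalizations.
\end{proof}

For Theorem 4 we evaluate the sum in \eqref{tele} more precisely. Let $M_n:=\max_{0\le k\le n}1/\mu_k$.

\paragraph{Lemma 4.} {\em Suppose \eqref{B}. For each $0<\varepsilon\le1/2$ there is a $C_\varepsilon<\infty$ such that for all $n\ge1$ and $0\le s<1$}
\[
\Big|\frac1{1-\E[s^{Z_n}]}-\frac1{\mu_n(1-s)}-\frac{S_n}2\Big|\le2\varepsilon S_n+C_\varepsilon M_n\ .
\]

\begin{proof}
By \eqref{tele} the left side is at most $e_1+\cdots+e_n$, where $e_k:=|\varphi_k(s_k)-\nu_k/2|/\mu_{k-1}$. Note that
\begin{align}\label{max}
\frac{1+m_k}{\mu_k}=\frac1{\mu_k}+\frac1{\mu_{k-1}}\le2M_n\ ,\quad 1\le k\le n\ .
\end{align}
Put $L:=2c_\varepsilon M_n/(\gamma\varepsilon)$, and let $r$ be the first index in $\{1,\ldots,n\}$ with $S_n-S_r<L$.

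For $1\le k<r$, formula \eqref{tele} and Lemma 2 (i) give $1/(\mu_k(1-s_k))\ge\gamma(S_n-S_k)\ge\gamma L$. With \eqref{max} it follows that $c_\varepsilon(1+m_k)(1-s_k)\le2c_\varepsilon M_n/(\gamma L)=\varepsilon$. So Lemma 2 (ii) applies, and $\sum_{k<r}e_k\le2\varepsilon S_n$.

For the other indices we only use $e_k\le\nu_k/\mu_{k-1}$, which holds by Lemma 2 (i). By \eqref{BA} and \eqref{max}
\[
\sum_{k=r}^ne_k\le\frac{m_r\nu_r}{\mu_r}+S_n-S_r\le4c_\varepsilon M_n+L\ .
\]
This proves the lemma with $C_\varepsilon=4c_\varepsilon+2c_\varepsilon/(\gamma\varepsilon)$.
\end{proof}

\begin{proof}[Proof of Theorem 4]
(i) $\Rightarrow$ (ii): Given $Z_n>0$ we have $Z_n/b_n\ge1/b_n$. Since the limit law charges every neighbourhood of $0$, it follows that $b_n\to\infty$. Hence
\[
\E[Z_n\mid Z_n>0]\ge b_n\,\PP(Z_n>b_n\mid Z_n>0)\sim b_n/e\to\infty\ .
\]

(ii) $\Leftrightarrow$ (iii): Condition (iii) says that $a_n\to\infty$, so this follows from \eqref{mean}.

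(iii) $\Rightarrow$ (i): From $q=1$, Lemma 3 and \eqref{second} we have $S_n+1/\mu_n\to\infty$, so (iii) forces $S_n\to\infty$. Given $\delta>0$, choose $j$ with $1/\mu_k\le\delta S_k$ for all $k>j$. Then $M_n\le M_j+\delta S_n$ for all $n$, and we conclude that $M_n=o(S_n)$. Lemma 4 now shows that
\begin{align}\label{final}
\frac1{1-\E[s^{Z_n}]}=\frac1{\mu_n(1-s)}+(1+o(1))\frac{S_n}2\quad\text{uniformly in }0\le s<1\ .
\end{align}
The choice $s=0$ gives $\PP(Z_n>0)\sim2/S_n$, and hence $b_n:=\E[Z_n\mid Z_n>0]\sim\mu_nS_n/2\to\infty$. For the choice $s=e^{-\lambda/b_n}$ with $\lambda>0$ we have $1/(\mu_n(1-s))\sim S_n/(2\lambda)$, so \eqref{final} gives
\[
1-\E[e^{-\lambda Z_n/b_n}\mid Z_n>0]=\frac{1-\E[s^{Z_n}]}{\PP(Z_n>0)}\to\frac1{1/\lambda+1}\ .
\]
The conditional Laplace transforms thus converge to $1/(1+\lambda)$, the transform of the exponential law with mean $1$. This proves (i) together with the remaining assertions.
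\end{proof}

\end{document}
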